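\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\dB}{d_{\rm B}}
\newcommand{\MAST}{{\tt MAST}}

\begin{document}

\title[Short-time asymptotics of the Aldous diffusion]{Diffusions on continuum trees and interval partitions:\\ short-time asymptotics and maximum agreement subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

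\begin{abstract}
We determine the short-time behaviour of the Aldous diffusion on continuum trees. From every initial tree, it satisfies a sample path large deviation principle for an explicit geodesic metric of diameter $\pi/2$. Two independent Brownian trees are at maximal distance, and the heat kernel between them satisfies $\log p_t=-\pi^2/8t+t^{-2\kappa+o(1)}$, where $n^{\kappa+o(1)}$ is the size of the maximum agreement subtree of two uniform rooted binary trees with $n$ leaves. For the interval partition diffusions in Bertoin's Bessel process, we write the heat kernel as a sum over matchings of blocks and prove Varadhan's formula at all pairs of states.
\end{abstract}

\maketitle

\section{Introduction}

\noindent We describe continuum trees by the laws of their sampled subtrees, in the spirit of L\"ohr, Mytnik and Winter \cite{LMW}. Let $\bT_k$ be the set of rooted binary trees with leaves labelled by $[k]=\{1,\ldots,k\}$. The root has degree one, so each tree has $2k-1$ edges, and $c_k:=\#\bT_k=(2k-3)!!$, with $c_1=1$. We write $\tau|_I$ for the binary tree spanned in $\tau$ by the root and the leaves in $I$.

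\begin{definition}\label{def:shape}
A \emph{shape} $x$ is the law of a sequence $\xi=(\xi_k,k\ge1)$ of trees $\xi_k\in\bT_k$ with exchangeable labels, such that $\xi_{k+1}|_{[k]}=\xi_k$ and disjoint sets of labels span independent trees. We write $x(\tau)=\bP(\xi_k=\tau)$ for $\tau\in\bT_k$. The set $\bX$ of shapes is compact and metrisable under convergence of all $x(\tau)$.
\end{definition}

Sampling i.i.d.\ leaves from a binary continuum tree $\cT$ yields a shape $x_\cT$. We denote by $\bM$ the law of $x_\cT$ when $\cT$ is the Brownian continuum random tree ({\tt BCRT}).

Winkel \cite{Winkel} showed that Bertoin's \cite{Bertoin1,Bertoin2} Bessel process of dimension $d\in(0,1)$ encodes the interval partition diffusions of Forman, Pal, Rizzolo and Winkel. These are the building blocks of the \emph{Aldous diffusion} \cite{FPRW}, the stationary evolution of the {\tt BCRT} that arises as the limit of Aldous's chain \cite{AldousChain} of leaf removals and reinsertions. In this paper we identify the geometry that underlies these processes, by finding the cost of moving from one state to another in a short time.

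Let $(N_t,t>0)$ be the pure death process that comes down from infinity and jumps from $k\ge2$ to $k-1$ at rate $\lambda_k:=k(2k-3)$. We will see in Proposition \ref{prop:kernel} that the Aldous diffusion $(X_t,t\ge0)$ has transition kernels $P_t(x,dy)=p_t(x,y)\bM(dy)$ on $\bX$, where
\begin{equation}\label{eq:kernel}
 p_t(x,y)=\sum_{k\ge1}\bP(N_t=k)\,c_k\,q_k(x,y),\qquad q_k(x,y):=\sum_{\tau\in\bT_k}x(\tau)y(\tau).
\end{equation}
The Bhattacharyya coefficients $B_k(x,y):=\sum_{\tau\in\bT_k}\sqrt{x(\tau)y(\tau)}$ satisfy $B_{k+l}\le B_kB_l$, by the Cauchy--Schwarz inequality and the independence in Definition \ref{def:shape}. We set
\[
 \rho(x,y):=\lim_{k\to\infty}B_k(x,y)^{1/k}=\inf_{k\ge1}B_k(x,y)^{1/k},\qquad \dB(x,y):=\arccos\rho(x,y).
\]
Then $\dB$ is lower semi-continuous, and it vanishes only on the diagonal.

\begin{theorem}\label{thm:ldp}
The function $\dB$ is a geodesic metric on $\bX$, and the following hold as $t\downarrow0$.
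\begin{enumerate}
\item[(i)] If $x_t\to x$, then $P_t(x_t,\cdot)$ satisfies a large deviation principle (LDP) on $\bX$ with speed $1/t$ and rate function $\frac12\dB(x,\cdot)^2$.
\item[(ii)] For every $X_0=x$, the path $(X_{ts},0\le s\le1)$ satisfies an LDP on $C([0,1],\bX)$ with speed $1/t$. The rate of a path $f$ with $f(0)=x$ is its energy
\[
 \sup_{0=s_0<\cdots<s_j=1}\ \sum_{i=1}^j\frac{\dB(f(s_{i-1}),f(s_i))^2}{2(s_i-s_{i-1})},
\]
and all other paths have infinite rate.
\end{enumerate}
\end{theorem}

On a compact Riemannian manifold, the logarithm of the heat kernel differs from its Gaussian term by $O(\log(1/t))$. For the Aldous diffusion the correction is a power of $t$, and the exponent is that of a well-known problem from phylogenetics. The size of a \emph{maximum agreement subtree} of $\tau,\tau'\in\bT_n$ is
\[
 \MAST(\tau,\tau'):=\max\{\#I\colon I\subseteq[n],\ \tau|_I=\tau'|_I\}.
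\]

\begin{theorem}\label{thm:main}
There is $\kappa\in(0,1/2)$ such that two independent uniform trees in $\bT_n$ have expected $\MAST$ equal to $n^{\kappa+o(1)}$, and such that for $\bM\otimes\bM$-almost all $(x,y)$, we have $\dB(x,y)=\pi/2$ and
\[
 \log p_t(x,y)=-\frac{\pi^2}{8t}+t^{-2\kappa+o(1)}\qquad\mbox{as }t\downarrow0.
\]
\end{theorem}

This comes from a statement about individual pairs of shapes. For independent $\xi\sim x$ and $\xi'\sim y$, let
\[
 m_n(x,y):=\bE[\MAST(\xi_n,\xi'_n)],\qquad Z_n(x,y):=1+\sum_{k\ge1}\frac{n^k}{k!}\,q_k(x,y).
\]
Thus $Z_n(x,y)$ is the expected number of label sets on which the trees agree, among a ${\tt Poisson}(n)$ number of labels. We write $m_n=m_{\lfloor n\rfloor}$ for real $n$.

\begin{theorem}\label{thm:pair}
Let $x,y\in\bX$. If $\dB(x,y)<\pi/2$, then $m_n(x,y)$ is of exact order $\sqrt n$. If $\dB(x,y)=\pi/2$, then $m_n(x,y)=o(\sqrt n)$ and, as $t\downarrow0$ with $n=\pi^2/8t^2$,
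\begin{equation}\label{eq:second}
 \log p_t(x,y)+\frac{\pi^2}{8t}\ \sim\ \log Z_n(x,y).
\end{equation}
Both sides lie between $(\log2+o(1))\,m_n(x,y)$ and $(1+o(1))\,m_n(x,y)\log n$.
\end{theorem}

For interval partitions, an optimisation over common substructures appears already in the leading term. Write $|U|$ for the length of a block and $\|\beta\|$ for the total length of an interval partition $\beta$. A \emph{matching} of $\beta$ and $\gamma$ is an order-preserving bijection between a finite, possibly empty, set of blocks of $\beta$ and a set of blocks of $\gamma$. Let $\alpha=1-d\in(0,1)$. For $s>0$, consider the interval partition formed by the jumps up to time $s$ of a subordinator with Laplace exponent $c^\alpha$, and let $\cU$ be the integral over $s$ of its law. The \emph{type-0 evolution} is the interval partition diffusion read from the negative levels of Bertoin's process, see \cite[Sections 3--4]{Winkel}.

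\begin{theorem}\label{thm:ip}
Let $g(z)=\sum_{j\ge1}\Gamma(1-\alpha)z^j/(\alpha\,j!\,\Gamma(j-\alpha))$. The transition density of the type-0 evolution with respect to $\cU$ is
\begin{equation}\label{eq:ip}
 \widetilde p_t(\beta,\gamma)=(2t)^{-\alpha}e^{-(\|\beta\|+\|\gamma\|)/2t}\sum_{\mathcal M}\prod_{(U,V)\in\mathcal M}g\left(\frac{|U||V|}{4t^2}\right),
\end{equation}
where $\mathcal M$ runs over all matchings. For all $\beta$ and $\gamma$,
\[
 \lim_{t\downarrow0}\,-2t\log\widetilde p_t(\beta,\gamma)=\|\beta\|+\|\gamma\|-2\sup_{\mathcal M}\sum_{(U,V)\in\mathcal M}\sqrt{|U||V|}.
\]
\end{theorem}

The closest earlier results concern Fleming--Viot processes on a fixed type space. Schied \cite{Schied} identified their intrinsic metric as the Bhattacharyya distance, and Xiang and Zhang \cite{XZ} studied their short-time large deviations. Here there is no fixed type space, since the tree on which the mass lives is itself evolving. Formula \eqref{eq:kernel} is a tree version of the transition function of Ethier and Griffiths \cite{EG}, and its derivation uses the commutation method of Fulman \cite{Fulman} and of F\'eray and Rivera-Lopez \cite{FRL}. The latter also found behaviour of the form $e^{-c/t}$ in the separation distance of related diffusions. Our contributions are the large deviations on tree space and the link between the heat kernel and agreement subtrees. We do not determine the value of $\kappa$.

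Sections \ref{sec:chain} and \ref{sec:mast} collect what we need about the Aldous chain and about agreement subtrees. We prove Theorem \ref{thm:ldp} in Section \ref{sec:ldp}, and Theorems \ref{thm:main} and \ref{thm:pair} in Section \ref{sec:heat}. Section \ref{sec:further} returns to Bertoin's process and ends with some observations.

\section{The Aldous chain and its diffusion limits \cite{FPRW,LMW}}\label{sec:chain}

\noindent The Aldous chain on $\bT_n$ removes a uniform leaf and grafts it onto a uniform edge of the remaining tree. We let it make steps at rate $\lambda_n$. This matches the Wright--Fisher generators of \cite[Section 1.1]{FPRW}, and any other time unit just rescales $t$. We use the following known facts.

\begin{enumerate}
\item[(A)] With graph distances suitably rescaled, the stationary chain converges to the Aldous diffusion $(\cT_t,t\ge0)$, in the sense of finite-dimensional distributions for the Gromov--Hausdorff--Prokhorov (GHP) topology \cite{FPRW}.
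\item[(B)] The trees $\xi_k$ spanned by i.i.d.\ leaves of a {\tt BCRT} $\cT$ follow R\'emy's algorithm: $\xi_{k+1}$ is obtained by grafting a leaf onto a uniform edge of $\xi_k$. In particular, $\int y(\tau)\bM(dy)=1/c_k$ for $\tau\in\bT_k$. After rescaling, $\xi_k\to\cT$ a.s.\ in the GHP topology. See \cite[Chapter 7]{CSP} and \cite{CH}.
\item[(C)] The \emph{region} of an edge of $\xi_k$ is the part of $\cT$ that is attached to the interior of the corresponding segment. The $2k-1$ regions have ${\tt Dirichlet}(\frac12,\ldots,\frac12)$ masses. Rescaled to unit mass and rooted at their lower ends, they are {\tt BCRT}s. These trees, the mass vector and $\xi_k$ are all independent. See \cite{AldousRec}, \cite[Section 7.4]{CSP} and \cite[Section 2]{BS}.
\end{enumerate}

For unrooted trees, a Feller diffusion on shapes was constructed in \cite{LMW}. We need the rooted version and its density. We put $K_k:=c_kq_k$. A tree in $\bT_k$ has at most $2^k$ automorphisms when its labels are ignored, so exchangeability gives $x(\tau)\le2^k/k!$. Also,
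\begin{equation}\label{eq:ck}
 \tfrac14k^{-3/2}\,2^kk!\le c_k\le2^kk!.
\end{equation}
Hence $c_k\sqrt{x(\tau)y(\tau)}\le4^k$. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:KB}
 \rho^{2k}\le B_k^2\le K_k\le4^kB_k\le4^k.
\end{equation}
Let $S_k=\sum_{j\ge k}E_j/\lambda_j$, $k\ge2$, be the time at which $N$ leaves $k$, where the $E_j$ are i.i.d.\ standard exponential. Chernoff's bound with parameter $\lambda_k/2$ yields $\bP(N_t\ge k)\le e^{-\lambda_kt/2+O(k)}$. So $N_t$ has all exponential moments, and $p_t$ is finite, symmetric and continuous.

A finite tree $\mathbf t$ has sampling probabilities $\mathbf t(\tau)$, obtained by sampling leaves without replacement. We write $\mathbf t_n\to x$ if they all converge. For $\xi\sim x$, we have $\xi_n\to x$ a.s., by reverse martingale convergence and the independence in Definition \ref{def:shape}.

\begin{proposition}\label{prop:kernel}
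The kernels $P_t$ form a Feller semigroup on $\bX$. If $\mathbf t_n\to x$, then the Aldous chain started from $\mathbf t_n$ converges in law at time $t>0$ to $P_t(x,\cdot)$. The law of $(\cT_0,\cT_t)$ has density $p_t(x_\cT,x_{\cT'})$ with respect to that of two independent {\tt BCRT}s $(\cT,\cT')$.
\end{proposition}

\begin{proof}
We ignore labels. Let $\sU$ map a tree to the formal sum of all trees obtained by grafting a leaf, and $\sD$ to the sum of all trees obtained by deleting a leaf. Acting on measures, the chain has generator $Q_n=\sU\sD-\lambda_n$ for $n\ge2$, and $Q_1=0$.

Graft a leaf onto a tree with $n\ge2$ leaves and then delete a leaf. Deleting the new leaf restores the tree, in $2n-1$ ways. If an old leaf $i$ is deleted, then graftings on the three edges at the parent of $i$ all restore the tree, and these three edges correspond to a single edge of the tree without $i$. Therefore $\sD\sU=\sU\sD+4n-1$. It follows that $Q_n=\sD\sU-\lambda_{n+1}$ for all $n\ge1$, so
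\begin{equation}\label{eq:inter}
 Q_{n+1}\sU=\sU Q_n,\qquad \sD Q_{n+1}=Q_n\sD.
\end{equation}
Let $R_k$ be $\sU^{n-k}\sD^{n-k}$, normalised to be a Markov kernel. By \eqref{eq:inter}, $Q_nR_k=\lambda_k(R_{k-1}-R_k)$ for $k\ge2$, and $Q_nR_1=0$. Since $R_n$ is the identity,
\[
 e^{tQ_n}=\sum_{k=1}^n\bP(N_t=k\,|\,N_0=n)\,R_k.
\]
Under $R_k$, we sample $\tau\in\bT_k$ from $\mathbf t$ and then draw a uniform tree $\mathbf t'$ conditioned on $\mathbf t'|_{[k]}=\tau$. By Bayes's formula, $R_k$ has density $c_k\sum_\tau\mathbf t(\tau)\mathbf t'(\tau)\le4^k$ with respect to the stationary law. Both convergence claims now follow from (A), (B) and dominated convergence.

Letting $n\to\infty$ in the second relation of \eqref{eq:inter} shows that the vector $\int P_t(x,dy)y(\tau)$, $\tau\in\bT_k$, is obtained by applying $e^{tQ_k}$ to the law of $\xi_k$ under $x$. The functions $y\mapsto y(\tau)$ span an algebra, by Definition \ref{def:shape}, and this algebra is dense in $C(\bX)$. The Feller semigroup property follows.
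\end{proof}

\begin{lemma}\label{lem:death}
\begin{enumerate}
\item[(i)] As $t\downarrow0$, we have $t\log\bE[r^{2N_t}]\to-\frac12(\arccos r)^2$ for $r\in(0,1]$, and $t\log\bP(N_t\le k)\to-\pi^2/8$ for each $k\ge1$.
\item[(ii)] Let $w=\pi/4t$. There is $C$ such that for each $\varepsilon\in(0,1)$, there is $\delta>0$ with
\[
 t^{C}\,\frac{((1-\varepsilon)w)^{2k}}{k!^2}\le e^{\pi^2/8t}\,\bP(N_t=k)\le t^{-C}\,\frac{((1+\varepsilon)w)^{2k}}{k!^2}
\]
for all small $t$ and $2\le k\le\delta/t$. The upper bound also holds for $k=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $N^\circ$ be the death process with rates $2k^2$, $k\ge1$. Since $2(k-1)^2\le\lambda_k\le2k^2$ for $k\ge2$, we have $N^\circ_t\le N_t\le N^\circ_t+1$ in the stochastic order. The probability densities $h_k(\varphi)=\cos^{2k}\varphi\big/\int_0^\pi\cos^{2k}$ on $\mathbb R/\pi\mathbb Z$ satisfy $\frac12h_k''=2k^2(h_{k-1}-h_k)$. So $\bE[h_{N^\circ_t}(\varphi)\,|\,N^\circ_0=n]$ solves the heat equation with initial value $h_n$. Letting $n\to\infty$, we get
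\[
 \bE[h_{N^\circ_t}(\varphi)]=(2\pi t)^{-1/2}\sum_{j\in\mathbb Z}e^{-(\varphi+j\pi)^2/2t}.
\]
The normalising integrals lie between a multiple of $(k+1)^{-1/2}$ and $\pi$, which gives the first limit. For the second, take $\varphi=\pi/2$ for the lower bound. For the upper bound, use $\bP(N_t\le k)\le r^{-2k}\bE[r^{2N_t}]$ and let $r\downarrow0$.

(ii) Recall that $\prod_{j\ge1}j^2/(j^2+w^2)=\pi w/\sinh(\pi w)$. Chernoff's bound gives
\[
 \bP(N_t=k)\le\bP(S_{k+1}\le t)\le e^{2w^2t}\prod_{j>k}\frac{j^2}{j^2+w^2}\le4\pi w\,e^{-\pi^2/8t}\,\frac{(w^2+k^2)^k}{k!^2},
\]
and this implies the upper bound.

For the lower bound, note that $\lambda_k\bP(N_t=k)$ is the density of $S_k$ at $t$. If $\delta<1/2$, then $\bE[S_k]\ge1/2k>t$. So there is $v>0$ such that the law of $S_k$ tilted by $e^{-2v^2S_k}$ has mean $t$. The tilted law is that of a sum of independent exponential variables, so it is log-concave with standard deviation at most $t$. A log-concave density with unit variance is at least $1/8$ at its mean \cite[Lemma 5.5]{LV}. With $i=k-2$, we obtain
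\begin{align*}
 8t\lambda_k\,\bP(N_t=k)\ge e^{2v^2t}\prod_{j>i}\frac{j^2}{j^2+v^2}
 &\ge e^{2v^2t-\pi v}\max\Big\{1,\frac{v^{2i}}{i!^2}\Big\}\\
 &=e^{-\pi^2/8t}\,e^{2t(v-w)^2}\max\Big\{1,\frac{v^{2i}}{i!^2}\Big\}.
\end{align*}
If $v\ge(1-\varepsilon)w$, the maximum is at least $((1-\varepsilon)w)^{2i}/i!^2$. Otherwise $e^{2t(v-w)^2}\ge e^{\pi\varepsilon^2w/2}$, and this exceeds $w^{2i}/i!^2$ for all $i\le\delta/t$ if $\delta$ is small enough. Replacing $i$ by $k$ and dividing by $8t\lambda_k$ costs at most a fixed power of $t$.
\end{proof}

\section{Maximum agreement subtrees \cite{AldousMAST,BS}}\label{sec:mast}

\noindent For two independent uniform unrooted binary trees with $n$ leaves, Bryant, McKenzie and Steel \cite{BMS} showed that the $\MAST$ is $O(\sqrt n)$. Aldous \cite{AldousMAST} and Khezeli \cite{Khezeli} obtained lower bounds of orders $n^{0.366}$ and $n^{0.4464}$. Misra and Sullivant \cite{MS} showed that the order is $\sqrt n$ if the two unlabelled trees are equal. We use the following result of Budzinski and S\'enizergues \cite[Theorem 1]{BS}.

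\begin{enumerate}
\item[(D)] There is $\varepsilon_0>0$ such that the $\MAST$ of two independent uniform unrooted binary trees with $n$ leaves is less than $n^{1/2-\varepsilon_0}$, with probability tending to 1.
\end{enumerate}

This also applies to rooted trees, as we may regard the root as an additional leaf. The two statements of this section are auxiliary. We prove them in the form that we need.

Fix $x,y\in\bX$. Let $P\sim{\tt Poisson}(n)$ be independent of $(\xi,\xi')$, and set $a_n=\bE[m_P]$, with $m_0=0$. Now $m_j$ is non-decreasing and, by subsampling, $m_j/j$ is non-increasing. Hence $a_n/m_n\to1$, uniformly in $(x,y)$. Let $\bar k(n):=d\log Z_n/d\log n$. This is non-decreasing, as $\log Z_n$ is convex in $\log n$.

\begin{lemma}\label{lem:harris}
We have $\bar k(n)\le a_n\le\log Z_n/\log2$. Consequently, for $n\ge1$ and $r\ge1$,
\begin{equation}\label{eq:growth}
 \log Z_n\le1+\bar k(n)\log n\le1+a_n\log n,\qquad\log Z_{rn}\le r^{1/\log2}\log Z_n.
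\end{equation}
\end{lemma}

\begin{proof}
Call $I$ \emph{agreeing} if $\xi|_I=\xi'|_I$. Subsets of agreeing sets are agreeing, so Jensen's inequality gives $Z_n\ge2^{a_n}$.

Let $I$ and $I'$ be independent subsets of $[j]$ that contain each label independently with probability $n/j$. Let $M(I)$ be the largest size of an agreeing subset of $I$. Given $(\xi,\xi')$, the function $M(I)$ is increasing in $I$, while the event that $I$ is agreeing is decreasing. By Harris's inequality,
\[
 \bE[\#I;\,I\mbox{ agreeing}]=\bE[M(I);\,I\mbox{ agreeing}]\le\bE[M(I');\,I\mbox{ agreeing}].
\]
As $j\to\infty$, the left-hand side tends to $e^{-n}Z_n\bar k(n)$. Since $\bE[\#I';I\cap I'\ne\emptyset]\to0$ and disjoint label sets span independent trees, the right-hand side tends to $e^{-n}Z_na_n$. Thus $\bar k(n)\le a_n$. We obtain \eqref{eq:growth} by integration, using $Z_1\le e$.
\end{proof}

\begin{proposition}\label{prop:exponent}
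There is $\kappa\in(0,1/2)$ such that $m_n(x,y)=n^{\kappa+o(1)}$ for $\bM\otimes\bM$-almost all $(x,y)$, and $\iint m_n\,d\bM\,d\bM=n^{\kappa+o(1)}$.
\end{proposition}

\begin{proof}
Let $\cT,\cT'$ be independent {\tt BCRT}s with mass measures $\mu,\mu'$, and let $x,y$ be their shapes. Define $\kappa=\limsup\log\bE[a_n]/\log n$. Markov's inequality and the Borel--Cantelli lemma along powers of 2 give $m_n\le n^{\kappa+o(1)}$ a.s.

For $J,J'\ge2$, sample $J$ leaves of $\cT$ and $J'$ leaves of $\cT'$. Let $L(J,J')\ge2$ be the largest number of leaves of an unlabelled tree that is spanned by a subset of each sample. Let $Y_J\sim{\tt Beta}(\frac12,J-1)$. Call $b\in(0,1)$ \emph{attainable} if, for some $J$ and $J'$,
\begin{equation}\label{eq:attain}
 A:=\bE[L(J,J')]\,\bE[Y_J^b]\,\bE[Y_{J'}^b]>1.
\end{equation}
Taking $J=J'=2$ shows that all small $b$ are attainable.

\emph{Step 1: every $b\in(0,\kappa)$ is attainable.} Given the trees, let $\Pi$ be a Poisson process on $\cT\times\cT'$ with intensity $n\,\mu\otimes\mu'$, conditioned on its two coordinates spanning the same labelled tree. Then $\bE[\#\Pi\,|\,\cT,\cT']=\bar k(n)$. Each edge $e$ of this common tree has regions in $\cT$ and $\cT'$, of masses $u_e$ and $v_e$, say. A further point can be added without destroying agreement exactly when it lies in the product of the two regions of some edge. Call $e$ \emph{large} if $u_ev_e\ge1/4n$.

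By the Mecke formula, the conditional expected number of $p\in\Pi$ that belong to a non-large edge of $\Pi\setminus\{p\}$ equals that of $n\sum_{e\text{ not large}}u_ev_e$. This is at most $\bar k(n)/2$. So on average at least $\bar k(n)/2-1$ points $p$ belong to a large edge of $\Pi\setminus\{p\}$. For each such $p$, the two ends of this edge are determined by at most three other points of $\Pi$. Now keep each point of $\Pi$ independently with probability $1/2$. With probability at least $1/16$, these points are kept and $p$ is not. The edge is then a large edge of the thinned tree, and $p$ is the only discarded point in it. Hence the thinned tree has on average at least $(\bar k(n)-2)/32$ large edges.

For $1\le i\le\log_2(8n)$, put $J_i=2^i$ and $J_i'=\lceil2^{3-i}n\rceil+1$, so that $J_iJ_i'\le24n$. Every large edge has $u_e\in(2^{-i},2^{1-i}]$ for one such $i$, and then $u_e\ge1/J_i$ and $v_e\ge1/J_i'$. Independent samples of sizes $J_i$ and $J_i'$ hit both of its regions with probability at least $(1-1/e)^2>1/3$. If we choose one sample point on each side for every edge hit in this way, the chosen points span the same tree in $\cT$ and in $\cT'$. By Lemma \ref{lem:harris},
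\[
 \sum_i\bE[L(J_i,J_i')]\ge\frac{\bE[\bar k(n)]-2}{96}\ge\frac1{96}\left(\frac{\bE[a_n]\log2-1}{\log n}-2\right).
\]
Also $\bE[Y_J^b]\ge J^{-b}\bP(Y_J\ge1/J)\ge cJ^{-b}$, for an absolute constant $c>0$. So \eqref{eq:attain} holds for some $(J_i,J_i')$ when $n$ is large and $\bE[a_n]\ge n^{(b+\kappa)/2}$.

\emph{Step 2: lower bounds from attainable $b$.} We adapt the recursion of Aldous \cite{AldousMAST}. Pair $L(J,J')$ leaves of the two samples so that they span the same tree, by a rule that depends only on $(\xi_J,\xi'_{J'})$. Pair the regions of the corresponding leaf edges, and repeat the procedure independently within each pair of regions. Give each pair the product of its two masses as its weight $W$. By (C), the weights form a multiplicative branching process with between 2 and $J$ children per individual, and the sum of $W^b$ over generation $g$ has mean $A^g$. By induction, choosing at most one point in each pair of a given generation produces an agreeing set.

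The individuals of generation $g$ with $W\le J^{-g/b}$ contribute at most 1 to this sum. The others fall into $O(g)$ dyadic classes. So for some large $g$, there is $\theta\in(0,1)$ such that the expected number of individuals of generation $g$ with $W>\theta$ exceeds $2\theta^{-b}$. Iterating this selection defines a supercritical Galton--Watson process with bounded offspring. On survival, its $j$th generation eventually has more than $\theta^{-jb}$ members, each with $W>\theta^j$. Generation $h$ of the full process offers at least $2^h$ independent attempts, so a.s.\ some individual starts a surviving copy.

Hence there is a.s.\ a random $c'>0$ such that for all large $n$, some generation contains $c'n^b$ pairs of weight at least $1/n$. Among $n$ i.i.d.\ points of $\cT\times\cT'$, each such pair is hit with probability at least $1-1/e$, and these events are negatively correlated. So $\MAST(\xi_n,\xi_n')\ge c'n^b/2$ with conditional probability tending to 1.

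It follows that $\liminf n^{-b}m_n>0$ a.s. As small $b$ are attainable, $\kappa>0$. Letting $b\uparrow\kappa$ gives the almost sure statement, and Fatou's lemma gives the one in expectation. Finally, (D) forces $b\le1/2-\varepsilon_0$, so $\kappa<1/2$.
\end{proof}

\section{Large deviations from common subtrees}\label{sec:ldp}

\noindent We reduce Theorem \ref{thm:ldp} to multinomial and Dirichlet estimates on the edges of a finite tree that is common to the initial and the final state.

Let $\sigma$ be a finite tree and $u$ a probability vector on its edges. For $\tau\in\bT_j$, let $\langle\sigma,u\rangle(\tau)$ be the sum of $u_{e_1}\cdots u_{e_j}$ over all \emph{distinct} edges $e_1,\ldots,e_j$ such that new leaves $1,\ldots,j$ grafted on these edges span $\tau$. We call $(\sigma,u)$ a \emph{frame} of $x$ if $\langle\sigma,u\rangle(\tau)\le x(\tau)$ for all $\tau$. Since $\langle\sigma,u\rangle$ has mass at least $1-j^2\max u$ on $\bT_j$, a frame satisfies
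\begin{equation}\label{eq:frame}
 0\le x(\tau)-\langle\sigma,u\rangle(\tau)\le j^2\max u,\qquad\tau\in\bT_j.
\end{equation}

Let $\xi\sim x$, and let $I$ be a non-empty finite set of labels. By de Finetti's theorem, the edges of $\xi|_I$ to which the other leaves attach are conditionally i.i.d., with a random law $u^I$. For $\tau\in\bT_j$, split the other labels into groups of size $j$. A.s., a proportion $x(\tau)$ of the groups span $\tau$, and a proportion $\langle\xi|_I,u^I\rangle(\tau)$ do so while attaching to distinct edges. Hence a.s., $(\xi|_I,u^I)$ is a frame of $x$ for all $I$. We call $(\xi_l,u^{[l]})$ the \emph{sampled $l$-frame}. Its law is weakly continuous in $x$, because its moments are finite sums of terms $x(\tau)$.

For $\tau\in\bT_k$ and $l<k$, let $n_e$ be the number of leaves $l+1,\ldots,k$ that attach to the edge $e$ of $\tau|_{[l]}$, and let $z_e=n_e/(k-l)$. Call $\tau$ \emph{$\varepsilon$-fine} if $\max z\le\varepsilon$. Two leaves of a binary tree attach to the same edge of the tree spanned by the others only if they are within distance 3. Each leaf has at most four other leaves that close. So for any exchangeable labelling, $l+1$ and $l+2$ attach to the same edge with probability at most $4/(l+1)$. This has two consequences.

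\begin{enumerate}
\item[(F1)] We have $\bE[\sum_e(u_e^{[l]})^2]\le4/(l+1)$. As $\max u^{[l]}$ is non-increasing in $l$, it tends to 0 a.s.
\item[(F2)] If $l=\lceil16/\varepsilon^2\rceil$ and $k\ge2l$, then at least half of the relabellings of any $\tau\in\bT_k$ are $\varepsilon$-fine. Indeed, the mean of $\sum_ez_e^2$ over relabellings is at most $4/(l+1)+1/(k-l)\le\varepsilon^2/2$.
\end{enumerate}

For probability vectors $z,u,v$, write $H(z|u)=\sum_ez_e\log(z_e/u_e)$ and
\[
 H(z;u,v):=H(z|u)+H(z|v)=2\sum_ez_e\log\frac{z_e}{\sqrt{u_ev_e}}.
\]

\begin{lemma}\label{lem:frames}
Let $x,y\in\bX$.
\begin{enumerate}
\item[(i)] For $r>\rho(x,y)$, there are $\varepsilon>0$ and neighbourhoods of $x$ and $y$ with the following property. If $x'$ and $y'$ in these neighbourhoods have frames $(\sigma,u)$ and $(\sigma,v)$, and $\max z\le\varepsilon$, then $H(z;u,v)\ge-2\log r$.
\item[(ii)] Let $\rho(x,y)>0$, $\varepsilon>0$ and $l=\lceil16/\varepsilon^2\rceil$. Take two sets that carry the laws of the sampled $l$-frames of $x$ and $y$, respectively. Then there are $(\sigma,u)$ in the first set, $(\sigma,v)$ in the second, and $z$ with $\max z\le\varepsilon$, such that $H(z;u,v)\le-2\log\rho(x,y)+\varepsilon$.
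\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $G=\{e\colon\sqrt{u_ev_e}\le\sqrt\varepsilon\}$ and $a=\sum_{e\in G}\sqrt{u_ev_e}\le1$. By the frame property and the Cauchy--Schwarz inequality,
\[
 B_j(x',y')\ge\sum_{e_1,\ldots,e_j\text{ distinct}}\ \prod_{i=1}^j\sqrt{u_{e_i}v_{e_i}}\ge(a-j\sqrt\varepsilon)_+^j.
\]
There are at most $\varepsilon^{-1/2}$ edges outside $G$, so $s:=\sum_{e\notin G}z_e\le\sqrt\varepsilon$. The log-sum inequality on $G$ and on its complement gives $\frac12H(z;u,v)\ge-(1-s)\log a-h(s)$, where $h$ is the binary entropy function. For $\varepsilon\le1/4$, we conclude that
\[
 e^{-H(z;u,v)/2}\le e^{h(\sqrt\varepsilon)}\big(B_j(x',y')^{1/j}+j\sqrt\varepsilon\big)^{1-\sqrt\varepsilon}.
\]
Now choose $j$ with $B_j(x,y)^{1/j}<r$, then the neighbourhoods, and then $\varepsilon$.

(ii) Let $x(\sigma,\mathbf n)$ be the probability that $\xi_l=\sigma$ and that $\xi_k$ has counts $\mathbf n=(n_e)$. By (F2) and the Cauchy--Schwarz inequality,
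\[
 \rho^k\le B_k\le2\sum_{\tau\ \varepsilon\text{-fine}}\sqrt{x(\tau)y(\tau)}\le2\sum_{(\sigma,\mathbf n)\colon\max z\le\varepsilon}\sqrt{x(\sigma,\mathbf n)\,y(\sigma,\mathbf n)}.
\]
The last sum has polynomially many terms as $k\to\infty$. Given the sampled frame, the counts are multinomial. So $x(\sigma,\mathbf n)\le\sup_ue^{-(k-l)H(z|u)}$, with the supremum over $(\sigma,u)$ in the first set, and similarly for $y$. The claim follows by taking $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}(i)]
By \eqref{eq:kernel}, $P_t(x',\cdot)=\sum_k\bP(N_t=k)W_k(x',\cdot)$, where $W_k(x',\cdot)$ is the law of $y'$ in the following experiment. Sample $\tau\in\bT_k$ from $x'$, continue from $\tau$ by R\'emy's algorithm, and let $y'$ be the limiting shape. Indeed, by (B) and Bayes's formula, $y'$ has conditional law $c_ky'(\tau)\bM(dy')$ given $\tau$.

Fix $l<k$ and let $\sigma=\tau|_{[l]}$. Let $(\sigma,u')$ and $(\sigma,v')$ be the sampled $l$-frames of $x'$ and $y'$ in this experiment. Given $(\sigma,u')$, the counts $\mathbf n$ of $\tau$ are multinomial. The part of $\tau$ that replaces $e$ has $2n_e+1$ edges. So given $(\tau,u')$, P\'olya's urn shows that $v'\sim{\tt Dirichlet}(n_e+\frac12)$. By Stirling's formula, up to factors that are bounded above and below by powers of $k$ for fixed $l$, the multinomial probability and the Dirichlet density equal
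\begin{equation}\label{eq:types}
 e^{-(k-l)H(z|u')}\qquad\mbox{and}\qquad e^{-(k-l)H(z|v')}\prod_e(v'_e)^{-1/2}.
\end{equation}
As $\bX$ is compact, it suffices to prove local upper and lower bounds at each $y\in\bX$. Write $\rho=\rho(x,y)$.

\emph{Upper bound.} We may assume $\rho<1$. Let $\rho<r<r'<1$. Take $\varepsilon$ and the neighbourhood $V$ of $y$ from Lemma \ref{lem:frames}(i), and take $l$ from (F2). By \eqref{eq:types}, $\bE[e^{(k-l)H(z;u',v')}]$ is bounded by a polynomial in $k$, uniformly in $x'$. The law of $\tau$ and the conditional law of $y'$ are invariant under relabelling of $\tau$. So for $k\ge2l$ and small $t$, (F2) and Lemma \ref{lem:frames}(i) give
\[
 W_k(x_t,V)\le2\,\bP(\tau\mbox{ is $\varepsilon$-fine},\ y'\in V)\le2\,\bP\big(H(z;u',v')\ge-2\log r\big)\le C(r')^{2k}.
\]
After increasing $C$, the final bound holds for all $k$. By Lemma \ref{lem:death}(i),
\[
 \limsup_{t\downarrow0}t\log P_t(x_t,V)\le-\tfrac12(\arccos r')^2,
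\]
and $r'$ can be taken arbitrarily close to $\rho$.

\emph{Lower bound.} Let $V$ be a neighbourhood of $y$. By \eqref{eq:frame}, there is $\eta>0$ with the following property.
\begin{enumerate}
\item[($*$)] If $(\hat\sigma,\hat v)$ is a frame of $y$ with $\max\hat v\le\eta$, then $V$ contains every shape that has a frame $(\hat\sigma,\hat v')$ with $\hat v'$ sufficiently close to $\hat v$.
\end{enumerate}
By (F1), such frames of $y$ exist. Dirichlet laws have full support, so $\bM(V)>0$. Hence $P_t(x_t,V)\ge\bP(N_t=1)\bM(V)$, and Lemma \ref{lem:death}(i) settles the case $\rho=0$.

Now let $0<r<\rho$, let $\varepsilon$ be small compared to $\eta$, and let $l=\lceil16/\varepsilon^2\rceil$. In a frame $(\sigma,v)$ of $y$, call an edge \emph{heavy} if $v_e>\eta$. Almost every sampled $l$-frame of $y$ can be refined to a frame $(\hat\sigma,\hat v)$ of $y$ with $\max\hat v\le\eta$, by grafting trees onto the heavy edges only and splitting their weights. To see this, add to $[l]$ those labels up to $j$ that attach to heavy edges, and apply (F1) as $j\to\infty$. By Lemma \ref{lem:frames}(ii), we find such a $(\sigma,v)$, a point $(\sigma,u)$ in the support of the sampled $l$-frame of $x$, and $z$ with $\max z\le\varepsilon$ and $H(z;u,v)\le-2\log\rho+\varepsilon$.

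The heavy edges carry $z$-mass $s\le\varepsilon/\eta$. Let $z^*$ be $z$ conditioned on the other edges. The log-sum inequality on the heavy edges gives
\[
 H(z^*;u,v)\le\frac{H(z;u,v)-2s\log s}{1-s}-2\log(1-s).
\]
We fix $\varepsilon$ so small that $H(z^*;u,v)+2\varepsilon\le-2\log r$. Choose counts $\mathbf n=\mathbf n(k)$ that vanish where $z^*$ does, with $\mathbf n/(k-l)\to z^*$. In the experiment with $x'=x_t$, consider the following events in turn.

\begin{enumerate}
\item[(a)] The sampled $l$-frame of $x_t$ is $(\sigma,u')$, with $u'$ in a small neighbourhood of $u$. By weak continuity, this has probability bounded away from 0 for small $t$.
\item[(b)] The counts are $\mathbf n$, and $v'$ is in a small neighbourhood of $v$. By \eqref{eq:types}, this has conditional probability at least $e^{-k(H(z^*;u,v)+2\varepsilon)}\ge r^{2k}$, for all $k\ge k_0$. Here $k_0$ does not depend on $t$.
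\item[(c)] In each heavy edge, the first leaves grafted by R\'emy's algorithm build the corresponding part of $\hat\sigma$. Moreover, the limiting relative frequencies of the edges of this part are close to those given by $\hat v$.
\end{enumerate}

On (b), the heavy edges are edges of $\tau$. The growth processes within them are independent of each other and of the urn that determines $v'$, and the relative frequencies in (c) are Dirichlet distributed. So (c) has a positive conditional probability that does not depend on $k$, $t$ or $\tau$. If the neighbourhoods are small enough, then (a)--(c) imply $y'\in V$, by ($*$). Thus $W_k(x_t,V)\ge c\,r^{2k}$ for $k\ge k_0$ and small $t$, and
\[
 P_t(x_t,V)\ge c\big(\bE[r^{2N_t}]-\bP(N_t\le k_0)\big).
\]
By Lemma \ref{lem:death}(i), the second term is negligible and $\liminf t\log P_t(x_t,V)\ge-\frac12(\arccos r)^2$. It remains to let $r\uparrow\rho$.
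\end{proof}

\begin{proof}[Proof of the remaining claims of Theorem \ref{thm:ldp}]
Fix a metric $D$ for the topology of $\bX$. The proof of (i) applies along any sequence $t\downarrow0$. By compactness, for each $\varepsilon>0$ there is therefore $c>0$ such that $\sup_x\bP_x(D(X_h,x)\ge\varepsilon)\le e^{-c/h}$ for all small $h$. The strong Markov property at the exit time from a ball then gives, for small $h$,
\[
 \sup_x\bP_x\Big(\sup_{s\le h}D(X_s,x)>2\varepsilon\Big)\le2e^{-c/h}.
\]
So $X$ has continuous paths. Taking $h=\delta t$ on each interval of a grid of mesh $\delta$, and letting $\delta\downarrow0$, shows that $(X_{ts},0\le s\le1)$ is exponentially tight in $C([0,1],\bX)$.

Since (i) allows varying initial states, the Markov property and the LDP for mixtures \cite{Biggins} yield an LDP for $(X_{ts_1},\ldots,X_{ts_j})$. Its rate function is the sum displayed in (ii). Exponential tightness and these finite-dimensional LDPs imply (ii), see \cite[Section 4.7]{FK}.

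Comparing the LDP for $(X_{ts},X_t)$ with that for $X_t$, we get
\[
 \dB(x,y)^2=\min_{y'\in\bX}\left\{\frac{\dB(x,y')^2}{s}+\frac{\dB(y',y)^2}{1-s}\right\},\qquad0<s<1.
\]
Optimising over $s$ for fixed $y'$ gives the triangle inequality. By the contraction principle, there is a path from $x$ to $y$ with energy $\frac12\dB(x,y)^2$. The triangle and Cauchy--Schwarz inequalities show that such a path is a geodesic of constant speed.
\end{proof}

\section{The heat kernel and agreement subtrees}\label{sec:heat}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
By \eqref{eq:ck}, the $k$th term of $Z_n$ is $K_k(n/2)^k/k!^2$, up to a factor between 1 and $4k^{3/2}$. Recall that $\log\sum_kr^{2k}/k!^2\sim2r$ as $r\to\infty$. So \eqref{eq:KB} gives $\log Z_n=O(\sqrt n)$, and $m_n=O(\sqrt n)$ by Lemma \ref{lem:harris}.

If $\rho>0$, then \eqref{eq:KB} also gives $\log Z_n\ge(\sqrt2\rho+o(1))\sqrt n$. Lemma \ref{lem:harris} yields $\log Z_n\le\log Z_{\varepsilon n}+a_n\log(1/\varepsilon)$. Choosing $\varepsilon$ small, we see that $m_n$ is of order $\sqrt n$.

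Now let $\rho=0$. Then $K_k^{1/k}\to0$ by \eqref{eq:KB}, so $\log Z_n=o(\sqrt n)$ and $m_n=o(\sqrt n)$. Fix $\varepsilon\in(0,1)$, take $\delta$ and $w$ from Lemma \ref{lem:death}(ii), and note that $n=\pi^2/8t^2=2w^2$. Put $n_\pm=(1\pm\varepsilon)^2n$. By that lemma and \eqref{eq:ck}, there is $C'$ such that for small $t$ and $2\le k\le\delta/t$,
\[
 t^{C'}\,\frac{n_-^k}{k!}\,q_k\le e^{\pi^2/8t}\,\bP(N_t=k)K_k\le t^{-C'}\,\frac{n_+^k}{k!}\,q_k.
\]
The upper bound also holds for $k=1$.

Since $K_k^{1/k}\to0$, the terms $k>\delta/t$ contribute at most $\sup_{k>\delta/t}K_k\le e^{-\pi^2/8t}$ to $p_t$, for small $t$. Their contribution to $Z_{n_-}$ is at most
\[
 \sum_{k>\delta/t}4k^{3/2}(ew/k)^{2k}K_k,
\]
which tends to 0 because $w/k\le\pi/4\delta$ in this range. The terms $k\le1$ of $Z_{n_-}$ are negligible, as $q_2=1$. Hence, for small $t$,
\begin{equation}\label{eq:sandwich}
 \tfrac12\,t^{C'}Z_{n_-}\le e^{\pi^2/8t}p_t(x,y)\le2\,t^{-C'}Z_{n_+}.
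\end{equation}

Every binary tree with $2^k$ leaves contains $k$ leaves that span a caterpillar. By exchangeability, every shape charges every labelled caterpillar. So $q_k>0$ for all $k$, and $\log Z_n/\log n\to\infty$. The powers of $t$ in \eqref{eq:sandwich} are therefore negligible on the logarithmic scale. By \eqref{eq:growth}, the ratios $\log Z_{n_\pm}/\log Z_n$ are $1+O(\varepsilon)$, uniformly in $n$. Letting $\varepsilon\downarrow0$ proves \eqref{eq:second}. The final bounds follow from Lemma \ref{lem:harris} and $a_n\sim m_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\kappa$ from Proposition \ref{prop:exponent}. By (B), $\iint m_n\,d\bM\,d\bM$ is the expected $\MAST$ of two independent uniform trees. For almost all $(x,y)$, we have $m_n(x,y)=n^{\kappa+o(1)}=o(\sqrt n)$. By Theorem \ref{thm:pair}, $\dB(x,y)=\pi/2$ and
\[
 \log p_t(x,y)+\pi^2/8t=(\pi^2/8t^2)^{\kappa+o(1)}=t^{-2\kappa+o(1)}.\qedhere
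\]
\end{proof}

\section{Bertoin's interval partitions and further observations}\label{sec:further}

\noindent We recall the type-0 semigroup from \cite[Theorems 1.2--1.3]{IPPB}, as stated in \cite[Section 3]{Winkel}. Let $r=1/2t$. The state at time $t$ begins with a ${\tt PDIP}(\alpha,\alpha)$ partition, scaled by an independent ${\tt Gamma}(\alpha,r)$ variable. Each block of the initial state $\beta$, of size $b$ say, then contributes independently with probability $1-e^{-br}$, in the order of $\beta$. A contribution consists of one block, whose size has Laplace transform
\[
 c\mapsto(1+c/r)^\alpha\,\frac{e^{br^2/(r+c)}-1}{e^{br}-1},
\]
followed by an independent copy of the scaled ${\tt PDIP}(\alpha,\alpha)$.

\begin{proof}[Proof of Theorem \ref{thm:ip}]
Let $\nu(dv)=\alpha v^{-1-\alpha}dv/\Gamma(1-\alpha)$. The scaled ${\tt PDIP}(\alpha,\alpha)$ is formed by the jumps of a subordinator with L\'evy measure $e^{-rv}\nu(dv)$, up to an independent ${\tt Exp}(r^\alpha)$ time. See \cite[Chapter 4]{CSP} and \cite[Section 5]{Winkel}. Its law is therefore $r^\alpha e^{-r\|\gamma\|}\cU(d\gamma)$.

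Expanding the Laplace transform, we find that a block of size $b$ contributes with a first block of size in $dv$ with probability
\[
 e^{-br}\sum_{j\ge1}\frac{(br)^j}{j!}\,\frac{r^{j-\alpha}v^{j-\alpha-1}e^{-rv}}{\Gamma(j-\alpha)}\,dv=r^{-\alpha}e^{-r(b+v)}g(r^2bv)\,\nu(dv).
\]
Only finitely many blocks contribute. Suppose that these are exactly $U_1<\cdots<U_i$. Then the new state is a concatenation of $\gamma_0,V_1,\gamma_1,\ldots,V_i,\gamma_i$, and the joint law of these pieces on this event is
\[
 r^\alpha e^{-r(\|\beta\|+\|\gamma\|)}\ \cU(d\gamma_0)\prod_{j=1}^ig(r^2|U_j||V_j|)\,\nu(d|V_j|)\,\cU(d\gamma_j).
\]
By the Mecke formula for the jumps of the subordinator, $\cU(d\gamma_0)\prod_j\nu(d|V_j|)\cU(d\gamma_j)$ is the measure obtained from $\cU(d\gamma)$ by summing over all choices of blocks $V_1<\cdots<V_i$ of $\gamma$. Summing over the $U_j$ proves \eqref{eq:ip}.

Let $\Lambda=\sup_{\mathcal M}\sum\sqrt{|U||V|}$, and let $\Sigma$ be the sum over matchings in \eqref{eq:ip}. Comparing coefficients shows that $\log g(z)\sim2\sqrt z$ as $z\to\infty$, and that $g(z)\le C^2ze^{2\sqrt z}$ with $C^2=1/\alpha(1-\alpha)$. Keeping a single matching gives $\liminf r^{-1}\log\Sigma\ge2\Lambda$. A matching is determined by its two sets of blocks, so
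\[
 \Sigma\le e^{2r\Lambda}\prod_{U\in\beta}(1+Cr|U|)\prod_{V\in\gamma}(1+Cr|V|).
\]
By dominated convergence, $r^{-1}\sum_U\log(1+Cr|U|)\to0$ as $r\to\infty$, and likewise for $\gamma$. Hence $r^{-1}\log\Sigma\to2\Lambda$.
\end{proof}

For trees, \eqref{eq:KB} and Lemma \ref{lem:death}(i) give $\liminf2t\log p_t(x,y)\ge-\dB(x,y)^2$ at all pairs. By Theorem \ref{thm:pair}, the limit exists and equality holds whenever $\dB(x,y)=\pi/2$. In contrast to Theorem \ref{thm:ip}, equality can fail at other pairs. If $x$ is the shape whose samples are uniformly labelled caterpillars, then $K_k(x,x)=2c_k/k!$ for $k\ge2$, which grows exponentially. As $N_t$ is of order $1/t$, we get $\liminf t\log p_t(x,x)>0$. This is why Theorem \ref{thm:ldp} is stated for sets.

Finally, the sum \eqref{eq:kernel} for two independent Brownian trees is a weighted count of their agreement subtrees. This suggests that a bridge of the Aldous diffusion between them, over a short time, passes through trees in which the two are glued along a large agreement subtree. Does this gluing converge, as the duration tends to zero, to a canonical homeomorphism between the two Brownian trees?

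\end{document}
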